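\documentclass[10pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof for the ellipsoidal BGK model]{A short proof of global existence for the ellipsoidal BGK model near equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ellipsoidal BGK model is a relaxation model of the Boltzmann equation with an adjustable Prandtl number. Yun proved by the nonlinear energy method that small smooth perturbations of a global Maxwellian on the torus give rise to global solutions, which decay exponentially and are uniformly stable in $L^2$. We give a short, self-contained proof of this theorem. The main point is that, for the linearized equation, the moments of order at most two satisfy a scalar convolution inequality whose kernel has integral less than one. The global solution is then obtained by a contraction. No coercivity estimate, macroscopic system, Lyapunov functional or spectral analysis is needed, and the proof covers the larger parameter range $-1<\nu<1$.
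\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In the BGK model \cite{BGK} of a rarefied gas, collisions are described by relaxation toward a local Maxwellian. This forces the Prandtl number to be $1$, whereas a monatomic gas has a value close to $2/3$. Holway \cite{Holway} corrected this by relaxing toward an anisotropic Gaussian. The result is the ellipsoidal BGK (ES-BGK) model
\begin{equation}\label{ES}
\partial_tF+v\cdot\nabla_xF=A_\nu\big(\M_\nu(F)-F\big),\qquad F(x,v,0)=F_0(x,v),
\end{equation}
for a distribution function $F(x,v,t)$ on $\T^3\times\R^3\times[0,\infty)$. The density, bulk velocity, stress tensor and temperature of $F$ are given by
\[
\rho=\int F\,dv,\quad \rho U=\int vF\,dv,\quad \rho\Theta=\int(v-U)\otimes(v-U)F\,dv,\quad T=\tfrac13\operatorname{tr}\Theta .
\]
With the temperature tensor $\TT_\nu=(1-\nu)T\,Id+\nu\Theta$, the Gaussian and the collision frequency are
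\[
\M_\nu(F)=\frac{\rho}{\sqrt{\det(2\pi\TT_\nu)}}\exp\Big(-\frac12(v-U)^\top\TT_\nu^{-1}(v-U)\Big),\qquad
A_\nu=\kappa\rho T,\quad \kappa=\frac1{1-\nu}.
\]

We are concerned with solutions close to $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$. For $F=\mu+\sqrt\mu f$, equation \eqref{ES} becomes
\begin{equation}\label{pert}
\partial_tf+v\cdot\nabla_xf=L_\nu f+\Gamma(f),\qquad f(x,v,0)=f_0(x,v),
\end{equation}
where $L_\nu f$ is the linear part of $\mu^{-1/2}A_\nu(\M_\nu(F)-F)$ and $\Gamma(f)$ is the remainder. The function $F$ has the total mass, momentum and energy of $\mu$ exactly when
\begin{equation}\label{cons}
\int_{\T^3\times\R^3}f\,(1,v,|v|^2)\sqrt\mu\,dxdv=0 .
\end{equation}

Yun \cite{Yun} proved global existence, exponential decay and $L^2$-stability for \eqref{pert} when $-1/2<\nu<1$. His proof computes $L_\nu$ through a $10\times10$ Jacobian, establishes a degenerate coercivity estimate, and bounds the macroscopic fields, $\det\TT_\nu$ and $\TT_\nu^{-1}$ one by one. It then follows Guo's method \cite{Guo}: a local solution is constructed, full coercivity is recovered from a system of macroscopic equations, and the solution is continued by a hierarchy of energy estimates. Our purpose is to prove the same theorem without these steps.

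The difficulty is that $L_\nu$ has a five-dimensional kernel at each point $x$, so that decay must come from the interaction with transport. We use this interaction directly. Let $\Pi$ be the projection onto the velocity moments of order at most two. Then $L_\nu=\kappa(P_\nu-I)$, where $P_\nu=P_\nu\Pi$ has norm one. For a solution $u$ of the linearized equation satisfying \eqref{cons}, Duhamel's formula gives, in the $L^2$ norm,
\begin{equation}\label{renewal}
\|\Pi u(t)\|\le e^{-\kappa t}\|u(0)\|+\int_0^t\kappa e^{-\kappa(t-s)}q(t-s)\|\Pi u(s)\|\,ds .
\end{equation}
Here $q(t)\le1$ bounds the fraction of the moments that survives a collision followed by a free flight of duration $t$. By the Riemann--Lebesgue lemma we can take $q(t)<1$ for large $t$. Since $\kappa e^{-\kappa t}$ has integral one, the kernel in \eqref{renewal} has integral less than one, and exponential decay follows.

Two further remarks remove the explicit computations. The first variation of a Gaussian at $\mu$ is a quadratic polynomial times $\mu$, so it can be read off from its moments. Moreover, $\Gamma(f)=B(\Pi f)f$ for a smooth operator-valued function $B$ of ten real variables with $B(0)=0$, so one application of the chain rule yields all the nonlinear estimates.

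Let us place this among earlier results. For the classical BGK model $(\nu=0)$, solutions near equilibrium were constructed by Bellouquid \cite{Bel} through spectral analysis and by Yun \cite{Yun10} through the energy method. Achleitner, Arnold and Carlen \cite{AAC} obtained explicit rates and local nonlinear stability by building a Lyapunov matrix for each Fourier mode in a Hermite basis. General constructions of Lyapunov functionals are given in \cite{DMS,MN}. For recent work on decay in BGK-type models, see the entropy estimates of Lee \cite{Lee} and the comparison principle of Roschkowski and Gernandt \cite{RG}. For the ES-BGK model, the $H$-theorem is due to Andries et al.\ \cite{ALPP}, and the whole-space counterpart of \cite{Yun} to Hwang and Yun \cite{HY}. Jeong and Park \cite{JP} recently constructed unique mild solutions at $\nu=-1/2$ for constant collision frequency.

Several ingredients of our proof are borrowed. The formula for $L_\nu$ and the Taylor expansion in the moments appear in \cite{Yun}; we derive them again. Passing from linear decay to a global solution by iteration is Ukai's scheme \cite{Ukai}. The idea of gaining from a free flight between two collisions goes back at least to the compactness argument of Vidav \cite{Vidav}. It also drives the proof by Ca\~nizo, Cao, Evans and Yolda\c{s} \cite{CCEY} for the linear relaxation equation, which is close in spirit to ours. That proof rests on Doeblin's theorem and hence on positivity, which $P_\nu$ does not preserve. Finally, Volterra equations for moments are familiar from Landau damping \cite{MV}, and our treatment of \eqref{renewal} is the usual one for a defective renewal equation.

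The following notation is used throughout.
\begin{itemize}
\item $\T^3=(\R/2\pi\mathbb Z)^3$; another period would change only the constants. Constants $C$ may depend on $\nu$ and on the number of derivatives involved.
\item $\partial^\alpha_\beta=\partial_t^{\alpha_0}\partial_{x_1}^{\alpha_1}\partial_{x_2}^{\alpha_2}\partial_{x_3}^{\alpha_3}\partial_{v_1}^{\beta_1}\partial_{v_2}^{\beta_2}\partial_{v_3}^{\beta_3}$. We write $\partial^\alpha$ if $\beta=0$, and $\partial_x^\alpha$ if also $\alpha_0=0$.
\item $L^2$ and $H^k$ are spaces on $\T^3\times\R^3$, and $\|\cdot\|$ is the norm of $L^2$. A subscript $x$ or $v$ indicates a space in that variable alone. We set $\|g\|_*=\sup_x\|g(x,\cdot)\|_{L^2_v}$.
\item $\mathcal C^N=\bigcap_{j=0}^NC^j([0,\infty);H^{N-j})$ and $|f(t)|_N=\sum_{|\alpha|+|\beta|\le N}\|\partial^\alpha_\beta f(t)\|$.
\item $V=\{p(v)\sqrt\mu: p\text{ a polynomial of degree}\le2\}$. The orthogonal projections of $L^2_v$ onto $V$ and onto $\operatorname{span}\{\sqrt\mu,v_i\sqrt\mu,|v|^2\sqrt\mu\}$ are $\Pi$ and $P_0$.
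\item $Z=\{g\in L^2:P_0\int g\,dx=0\}$ is the closed subspace defined by \eqref{cons}.
\end{itemize}

\subsection{Main results}
The energy functional of \cite{Yun} is
\[
\E(f(t))=\frac12\sum_{|\alpha|+|\beta|\le N}\|\partial^\alpha_\beta f(t)\|^2+\sum_{|\alpha|+|\beta|\le N}\int_0^t\|\partial^\alpha_\beta f(s)\|^2ds .
\]
As usual, the time derivatives $f_j=\partial_t^jf|_{t=0}$ occurring in $\E(f_0)$ are computed from the equation:
\begin{equation}\label{jets}
f_{j+1}=(-v\cdot\nabla_x+L_\nu)f_j+\Gamma_j\qquad(0\le j<N),
\end{equation}
where $\Gamma_j$ is the chain rule expansion of $\partial_t^j\Gamma(f)$ with each $\partial_t^if$ replaced by $f_i$. Thus $\E(f_0)=\frac12\sum_{j=0}^N\|f_j\|^2_{H^{N-j}}$. By a solution we mean a function with locally bounded energy that satisfies \eqref{pert} almost everywhere.

\begin{theorem}\label{main}
Let $-1<\nu<1$ and $N\ge3$. There are constants $\delta_\nu,\lambda>0$ depending only on $\nu$, and $C=C(N,\nu)$, with the following property. If $F_0=\mu+\sqrt\mu f_0\ge0$, $f_0$ satisfies \eqref{cons} and $\E(f_0)<\delta_\nu$, then \eqref{pert} has a unique global solution $f$. It belongs to $\mathcal C^N$, and for all $t\ge0$:
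\begin{enumerate}
\item $F=\mu+\sqrt\mu f\ge0$, and $f(t)$ satisfies \eqref{cons}.
\item $\E(f(t))\le C\E(f_0)$.
\item $\sum_{|\alpha|+|\beta|\le N}\|\partial^\alpha_\beta f(t)\|\le C\sqrt{\E(f_0)}\,e^{-\lambda t}$.
\item If $\bar f_0$ satisfies the same hypotheses and $\bar f$ is its solution, then
\[
\|f(t)-\bar f(t)\|\le Ce^{-\lambda t}\|f_0-\bar f_0\| .
\]
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.1]{Yun}, where $-1/2<\nu<1$, $N\ge4$, and (4) is stated without the factor $e^{-\lambda t}$.

In Section 2 we linearize the model and prove decay for the linearized equation. Section 3 contains the estimates on $\Gamma$, and Section 4 the proof of Theorem \ref{main}. Only textbook facts are quoted. Those on semigroups are stated where they are used.

\section{Linearization}
For the moment $x$ and $t$ are frozen, and $F=\mu+\sqrt\mu f$ with $f\in L^2_v$. The moments of $F$ of order at most two are affine functions of $m=\Pi f$. We may therefore write
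\[
A_\nu=a(m),\qquad \M_\nu(F)=\mu+\sqrt\mu\,G_\nu(m),
\]
with $a(0)=\kappa$ and $G_\nu(0)=0$. The fields $(\rho,U,\TT_\nu)$ are smooth near $m=0$, where they equal $(1,0,Id)$. Fix $r>0$ such that
\begin{equation}\label{ball}
\rho\ge\tfrac12,\qquad |U|\le1,\qquad \tfrac12Id\le\TT_\nu\le\tfrac32Id
\end{equation}
on a neighborhood of the compact ball $V_r=\{m\in V:\|m\|_{L^2_v}\le r\}$. Since $\operatorname{tr}\TT_\nu=3T$, the same bounds hold for $\TT_0=T\,Id$. In particular, $a$ is smooth, and $a$ and $\M_\nu(F)$ are positive, for $m\in V_r$. Define
\[
P_\nu=(1-\nu)P_0+\nu\Pi=P_0+\nu(\Pi-P_0).
\]
Since $P_0$ and $\Pi-P_0$ are mutually orthogonal projections and $|\nu|<1$, we have
\begin{equation}\label{Pnorm}
\|P_\nu f\|_{L^2_v}\le\|\Pi f\|_{L^2_v}.
\end{equation}

\begin{lemma}\label{gauss}
For every $k\ge0$ the map $G_\nu:V_r\to H^k_v$ is smooth. Moreover, $P_0G_\nu(m)=P_0m$ and $DG_\nu(0)m=P_\nu m$.
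\end{lemma}
\begin{proof}
By \eqref{ball}, each derivative of $\M_\nu(F)/\sqrt\mu$ with respect to $(m,v)$ is bounded by
\[
C(1+|v|)^C\exp\big(-\tfrac13|v-U|^2+\tfrac14|v|^2\big)\le C'e^{-|v|^2/20},
\]
uniformly in $m$. This proves smoothness.

The moments of $\M_\nu(F)$ against $1$, $v$, $v\otimes v$ are $\rho$, $\rho U$, $\rho(U\otimes U+\TT_\nu)$. They coincide with those of $(1-\nu)\M_0(F)+\nu F$. Its moments against $1$, $v$, $|v|^2$ coincide with those of $F$. In other words,
\begin{equation}\label{moments}
\Pi G_\nu(m)=(1-\nu)\Pi G_0(m)+\nu m,\qquad P_0G_\nu(m)=P_0m .
\end{equation}
Now $\log\M_\nu(F)$ is a quadratic polynomial in $v$, and for $\nu=0$ it is a combination of $1,v_i,|v|^2$. Differentiating at $m=0$, we see that $DG_\nu(0)=\Pi DG_\nu(0)$ and $DG_0(0)=P_0DG_0(0)$. The second identity in \eqref{moments}, taken with $\nu=0$, thus gives $DG_0(0)m=P_0m$. The first then gives $DG_\nu(0)m=(1-\nu)P_0m+\nu m$.
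\end{proof}

\begin{proposition}\label{structure}
For $\|f\|_{L^2_v}\le r$ we have
\[
L_\nu f=\kappa(P_\nu f-f),\qquad \Gamma(f)=B(\Pi f)f,\qquad P_0\Gamma(f)=0,
\]
where $B(0)=0$ and, for every $k\geq0$, $B$ is a smooth map from $V_r$ to the bounded operators on $H^k_v$.
\end{proposition}
\begin{proof}
The right-hand side of \eqref{pert} is $a(\Pi f)(G_\nu(\Pi f)-f)$. By Lemma \ref{gauss} its linear part is $\kappa(P_\nu f-f)$, and $P_0$ annihilates both expressions. Since $G_\nu(m)=\int_0^1DG_\nu(\theta m)m\,d\theta$, we can take
\[
B(m)=a(m)\Big(\int_0^1DG_\nu(\theta m)\Pi\,d\theta-I\Big)-\kappa(P_\nu-I).\qedhere
\]
\end{proof}

\subsection{Analysis of the linearized equation}
Free transport $S(t)g(x,v)=g(x-tv,v)$ is a strongly continuous group on each $H^k$. It is unitary on $L^2$, and the chain rule gives
\begin{equation}\label{growth}
\|S(t)g\|_{H^k}\le C(1+t)^k\|g\|_{H^k}\qquad(t\ge0).
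\end{equation}
The operator $P_\nu$ is bounded on each $H^k$. By the bounded perturbation theorem \cite[Section 3.1]{Pazy}, the operator $-v\cdot\nabla_x+L_\nu$ with domain $\mathcal D=\{g\in L^2:v\cdot\nabla_xg\in L^2\}$ generates a semigroup $W(t)$ on $L^2$, which is strongly continuous on each $H^k$. The function $u(t)=W(t)g$ is the unique continuous solution, obtained by iteration, of
\begin{equation}\label{duhamel}
u(t)=e^{-\kappa t}S(t)g+\int_0^t\kappa e^{-\kappa(t-s)}S(t-s)P_\nu u(s)\,ds .
\end{equation}
Both $S(t)$ and $P_\nu$ preserve $Z$ and commute with $\partial_x^\alpha$, so the same holds for $W(t)$.

\begin{lemma}\label{mixing}
Let $\sigma=(1+|\nu|)/2<1$. There is $\tau>0$ such that, for all $g\in Z$,
\[
\|\Pi S(t)P_\nu g\|\le q(t)\|\Pi g\|,\qquad\text{where}\quad q(t)=\begin{cases}1,&0\le t<\tau,\\ \sigma,&t\ge\tau.\end{cases}
\]
\end{lemma}
\begin{proof}
The bound with constant $1$ follows from \eqref{Pnorm}. In an orthonormal basis $e_1,\dots,e_{10}$ of $V$, the operator $\Pi e^{-i\xi\cdot v}\Pi$ has the entries $\int e^{-i\xi\cdot v}e_je_l\,dv$. These tend to zero as $|\xi|\to\infty$ by the Riemann--Lebesgue lemma. Choose $\tau$ so that the operator has norm at most $\sigma$ for $|\xi|\ge\tau$.

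Let $t\ge\tau$, and let $g_n(v)$, $n\in\mathbb Z^3$, be the Fourier coefficients of $g$ in $x$. Those of $\Pi S(t)P_\nu g$ are $\Pi e^{-itn\cdot v}\Pi P_\nu g_n$. For $n\ne0$ this has norm at most $\sigma\|\Pi g_n\|_{L^2_v}$, because $|tn|\ge\tau$. For $n=0$ it equals $\nu\Pi g_0$, because $g\in Z$ means $P_0g_0=0$. As $|\nu|\le\sigma$, Parseval's identity finishes the proof.
\end{proof}

\begin{theorem}\label{decay}
There is $\lambda=\lambda(\nu)>0$ such that, for every $k\ge0$,
\[
\|W(t)g\|_{H^k}\le Ce^{-\lambda t}\|g\|_{H^k}\qquad(g\in H^k\cap Z,\ t\ge0).
\]
\end{theorem}
\begin{proof}
Since $\int_0^\infty\kappa e^{-\kappa t}q(t)\,dt=1-(1-\sigma)e^{-\kappa\tau}<1$, we can fix $\lambda\in(0,\kappa)$ with
\[
\gamma=\int_0^\infty\kappa e^{-(\kappa-\lambda)t}q(t)\,dt<1 .
\]
Let $u(t)=W(t)g$. Applying $\Pi$ to \eqref{duhamel} and using Lemma \ref{mixing}, we get \eqref{renewal}. Hence the finite quantity $y(t)=\sup_{s\le t}e^{\lambda s}\|\Pi u(s)\|$ satisfies $y(t)\le\|g\|+\gamma y(t)$, and so
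\[
\|\Pi u(t)\|\le(1-\gamma)^{-1}e^{-\lambda t}\|g\| .
\]
The same bound applies to $\partial_x^\alpha u=W(t)\partial_x^\alpha g$, since $\partial_x^\alpha g\in Z$. All norms on $V$ are equivalent, and therefore
\[
\|P_\nu u(t)\|_{H^k}\le C\sum_{|\alpha|\le k}\|\Pi\partial_x^\alpha u(t)\|\le Ce^{-\lambda t}\|g\|_{H^k}.
\]
Inserting this and \eqref{growth} into \eqref{duhamel} gives
\[
e^{\lambda t}\|u(t)\|_{H^k}\le C\Big((1+t)^ke^{-(\kappa-\lambda)t}+\int_0^t(1+s)^ke^{-(\kappa-\lambda)s}ds\Big)\|g\|_{H^k}\le C\|g\|_{H^k}.\qedhere
\]
\end{proof}

\section{Estimates on the nonlinear perturbation}
We use the Sobolev inequality on $\T^3$ for functions with values in a Hilbert space:
\begin{equation}\label{sobolev}
\sup_x\|g(x,\cdot)\|_{H^k_v}\le C\|g\|_{H^2_xH^k_v}\le C\|g\|_{H^{k+2}} .
\end{equation}

\begin{lemma}\label{nonlinear}
Suppose that $\|f\|_*,\|g\|_*\le r$ at all times considered.
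\begin{enumerate}
\item $\|\Gamma(f)-\Gamma(g)\|\le C(\|f\|_*+\|g\|_*)\|f-g\|$.
\item If $N\ge3$ and $f,g\in\mathcal C^N$, then $\Gamma(f)\in\mathcal C^N$, with derivatives given by the chain rule. At each time, with $b=|f|_N+|g|_N$,
\[
|\Gamma(f)-\Gamma(g)|_N\le C(1+b)^N\,b\,|f-g|_N .
\]
\item If $N\ge5$ and $f\in\mathcal C^N$, then $|\Gamma(f)|_N\le C(1+|f|_{N-1})^N|f|_{N-1}|f|_N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $Q(u,w,h)=\big(DB(\Pi u)\Pi w\big)h$. Since $B(0)=0$,
\begin{equation}\label{difference}
\Gamma(f)-\Gamma(g)=\int_0^1\big\{Q\big(g+\theta(f-g),f-g,f\big)+Q(\theta g,g,f-g)\big\}\,d\theta .
\end{equation}
In both terms the first argument $u$ satisfies $\|u\|_*\le r$, and each derivative of $B$ is bounded on $V_r$. In particular $\|Q\|_{L^2_v}\le C\|w\|_{L^2_v}\|h\|_{L^2_v}$ at every $x$, which gives (1).

For (2), let $|\alpha|\le N$ and $k=N-|\alpha|$. By the chain and product rules, $\|\partial^\alpha Q\|_{H^k_v}$ is bounded at each $(x,t)$ by a finite sum of products
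\begin{equation}\label{product}
C\,\|\partial^{\alpha^1}u\|_{L^2_v}\cdots\|\partial^{\alpha^l}u\|_{L^2_v}\,\|\partial^{\alpha'}w\|_{L^2_v}\,\|\partial^{\alpha''}h\|_{H^k_v},
\end{equation}
with $0\le l\le N$ and $\alpha^1+\dots+\alpha^l+\alpha'+\alpha''=\alpha$. Assign to the factors the orders $|\alpha^1|,\dots,|\alpha^l|,|\alpha'|$ and $|\alpha''|+k$, whose sum is $N$. A factor of order $p$ is bounded in $L^2_x$ by $C|\cdot|_p$, and in $L^\infty_x$ by $C|\cdot|_{p+2}$ because of \eqref{sobolev}. Put one factor of highest order in $L^2_x$ and all the others in $L^\infty_x$. The others have order at most $\lfloor N/2\rfloor\le N-2$, so
\[
|Q(u,w,h)|_N\le C(1+|u|_N)^N|w|_N|h|_N .
\]
With \eqref{difference}, this is the estimate in (2).

To justify the differentiation, mollify $f$ and $g$ in $x$ and forward in $t$. The mollified functions are smooth with values in $H^N_v$, obey the same bound in $\|\cdot\|_*$, and converge in $|\cdot|_N$ locally uniformly in $t$. In each term of the expansion, the coefficient $D^{l+1}B(\Pi u)$ then converges uniformly in $x$, and each factor converges in the norm in which it was placed. So each term converges in $L^2_xH^k_v$, locally uniformly in $t$. This proves the chain rule and shows that $\Gamma(f)\in\mathcal C^N$.

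For (3), take $g=0$. If $N\ge5$, then $\lfloor N/2\rfloor\le N-3$. Thus every factor placed in $L^\infty_x$ is bounded by $C|f|_{N-1}$, and \eqref{product} contains at least one such factor.
\end{proof}

\section{Global existence}
We now prove Theorem \ref{main}. Put $\eps=\sqrt{\E(f_0)}$, and let $X_N$ be the Banach space of those $f\in\mathcal C^N$ for which
\[
\|f\|_{X_N}=\sup_{t\ge0}e^{\lambda t}|f(t)|_N<\infty,
\]
with $\lambda$ from Theorem \ref{decay}. We look for a fixed point of
\[
\Phi(f)(t)=W(t)f_0+\int_0^tW(t-s)\Gamma(f(s))\,ds .
\]
Since the norm contains time derivatives, we prescribe their initial values, as is customary for hyperbolic initial-boundary value problems. Call $f\in\mathcal C^N$ \emph{compatible} if $\partial_t^jf(0)=f_j$ for $0\le j\le N$.

We recall two facts from \cite[Section 4.2]{Pazy} about the problem
\[
\partial_tu=(-v\cdot\nabla_x+L_\nu)u+h,\qquad u(0)=g,
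\]
with $h$ continuous in $L^2$. A solution that is $C^1$ in $L^2$ and takes values in $\mathcal D$ equals $W(t)g+\int_0^tW(t-s)h(s)\,ds$. Conversely, this formula defines such a solution if $g\in\mathcal D$ and $h$ is $C^1$ in $L^2$.

Steps 1--4 prove the theorem with a threshold for $\E(f_0)$ that may depend on $N$. Step 5 serves only to remove this dependence.

\medskip\noindent
\textbf{Step 1: Estimates on $\Phi$.}
Let $f$ be compatible, with $\sup_t\|f(t)\|_*\le r$. By Lemma \ref{nonlinear}, $\Gamma(f)\in\mathcal C^N$ and $\partial_t^j\Gamma(f)|_{t=0}=\Gamma_j$. Hence \eqref{jets} shows that $f_j\in\mathcal D$ for $j<N$. We claim that
\begin{equation}\label{timeder}
\partial_t^j\Phi(f)(t)=W(t)f_j+\int_0^tW(s)\big(\partial_t^j\Gamma(f)\big)(t-s)\,ds\qquad(0\le j\le N).
\end{equation}
For $j=0$ this is the definition. For $j<N$, differentiating \eqref{timeder} in $L^2$ produces the integral with index $j+1$, together with
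\[
W(t)\big\{(-v\cdot\nabla_x+L_\nu)f_j+\Gamma_j\big\}=W(t)f_{j+1}.
\]
This proves the claim. The right-hand side of \eqref{timeder} is continuous in $H^{N-j}$, so $\Phi(f)$ belongs to $\mathcal C^N$ and is compatible.

Because $f_0\in Z$ and $P_0\Gamma(f)=0$, both $\Gamma(f)$ and $\Phi(f)$ take values in $Z$. So do their time derivatives, as $Z$ is closed. In particular $f_j\in Z$. We may thus apply Theorem \ref{decay} to \eqref{timeder}. For $M\le N$, and for a second function $g$ with the same properties as $f$, we obtain
\begin{align}
e^{\lambda t}|\Phi(f)(t)|_M&\le C\eps+C\int_0^te^{\lambda s}|\Gamma(f)(s)|_M\,ds,\label{bound}\\
e^{\lambda t}|\Phi(f)(t)-\Phi(g)(t)|_M&\le C\int_0^te^{\lambda s}|\Gamma(f)(s)-\Gamma(g)(s)|_M\,ds,\label{lip}
\end{align}
with $C=C(M,\nu)$.

\medskip\noindent
\textbf{Step 2: Contraction.}
A compatible function is provided by the standard lifting of traces. Let $\Lambda=(1-\Delta_{x,v})^{1/2}$, let $\chi\in C_c^\infty(-1,1)$ equal $1$ near $0$, and put $\chi_j(s)=s^j\chi(s)/j!$. Define
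\begin{equation}\label{lift}
f^0(t)=\sum_{j=0}^N\chi_j(t\Lambda)\Lambda^{-j}f_j,\qquad\text{so that}\qquad
\partial_t^if^0(t)=\sum_{j=0}^N\chi_j^{(i)}(t\Lambda)\Lambda^{i-j}f_j .
\end{equation}
We have $\chi_j^{(i)}(0)=\delta_{ij}$, and $f^0(t)=0$ for $t\ge1$. By Plancherel's theorem, $f^0$ is compatible and $\|f^0\|_{X_N}\le C_0\eps$.

Let $f,g$ be as in Step 1, with norms at most $1$ in $X_N$. We insert Lemma \ref{nonlinear}(2) into \eqref{bound} and \eqref{lip}, and use $\Gamma(0)=0$ and $\int_0^\infty e^{-\lambda s}ds<\infty$. After enlarging $C_0$, this gives
\begin{equation}\label{contraction}
\begin{split}
\|\Phi(f)\|_{X_N}&\le C_0\eps+C_1\|f\|_{X_N}^2,\\
\|\Phi(f)-\Phi(g)\|_{X_N}&\le C_1\big(\|f\|_{X_N}+\|g\|_{X_N}\big)\|f-g\|_{X_N}.
\end{split}
\end{equation}
The set $\mathcal B$ of compatible $f$ with $\|f\|_{X_N}\le2C_0\eps$ is closed in $X_N$ and contains $f^0$. Take $\eps$ so small that $2C_0\eps\le1$, that $8C_0C_1\eps\le1$, and that \eqref{sobolev} gives $\|f(t)\|_*\le r/2$ on $\mathcal B$. Then $\Phi$ maps $\mathcal B$ into itself with Lipschitz constant at most $1/2$. Its fixed point $f$ satisfies
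\begin{equation}\label{solution}
|f(t)|_N\le C\eps e^{-\lambda t},\qquad \|f(t)\|_*\le r/2 .
\end{equation}
It solves \eqref{pert}, because $f_0\in\mathcal D$ and $\Gamma(f)$ is $C^1$ in $L^2$.

\medskip\noindent
\textbf{Step 3: Properties (1)--(3).}
The first bound in \eqref{solution} is (3). Squaring it and integrating in time gives (2). The conservation laws hold because $f(t)\in Z$. Finally, $A_\nu$ is bounded and continuous, and $A_\nu\M_\nu(F)\ge0$ by \eqref{ball}. Integrating \eqref{ES} along almost every characteristic therefore yields
\[
F(x+tv,v,t)\ge\exp\Big(-\int_0^tA_\nu(x+sv,s)\,ds\Big)F_0(x,v)\ge0 .
\]

\medskip\noindent
\textbf{Step 4: Uniqueness and stability.}
Let $\bar f$ be any solution with initial value $\bar f_0\in Z$. Its energy is locally bounded and $N\ge3$, so it is continuous in $H^2$ and $C^1$ in $L^2$. In particular $\|\bar f(t)\|_*$ is continuous. On any interval $[0,t_*]$ where $\|\bar f\|_*\le r$, the equation shows that $\bar f(t)\in\mathcal D$, so Duhamel's formula holds for $\bar f$. Theorem \ref{decay} with $k=0$ and Lemma \ref{nonlinear}(1) then show that $d(t)=e^{\lambda t}\|f(t)-\bar f(t)\|$ satisfies
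\[
d(t)\le Cd(0)+C\int_0^t\big(\|f(s)\|_*+\|\bar f(s)\|_*\big)d(s)\,ds .
\]
By Gronwall's inequality,
\begin{equation}\label{stability}
d(t)\le Cd(0)\exp\Big(C\int_0^t\big(\|f(s)\|_*+\|\bar f(s)\|_*\big)ds\Big)\qquad(0\le t\le t_*).
\end{equation}
If $\bar f_0=f_0$, it follows that $\bar f=f$, and hence $\|\bar f\|_*\le r/2$, as long as $\|\bar f\|_*\le r$. By continuity $\bar f=f$ for all time, which proves uniqueness. If $\bar f_0$ satisfies the hypotheses of the theorem, then $\bar f$ also obeys \eqref{solution}. The integral in \eqref{stability} is then bounded uniformly in $t$, and (4) follows.

\medskip\noindent
\textbf{Step 5: The threshold is independent of $N$.}
Let $N\ge5$. In \eqref{lift} we have $|\chi_j^{(i)}|\le C(1+j)^4/j!$ for $i\le4$, and $\|\Lambda^{4-j}f_j\|\le C\eps$. Hence $\|f^0\|_{X_4}\le C\eps$ with $C$ independent of $N$. The first inequality in \eqref{contraction} also holds in $X_4$, with constants independent of $N$. So, for $\eps\le1$ below a threshold depending only on $\nu$, the iterates $f^{n+1}=\Phi(f^n)$ satisfy $\|f^n\|_{X_4}\le C\eps$ and $\|f^n(t)\|_*\le r/2$. By Step 1 they lie in $\mathcal C^N$ and are compatible.

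Suppose that $\sup_n\|f^n\|_{X_{M-1}}\le C\eps$ for some $5\le M\le N$, and put $y_n(t)=e^{\lambda t}|f^n(t)|_M$. By \eqref{lift}, \eqref{bound} and Lemma \ref{nonlinear}(3),
\[
y_0(t)\le C\eps,\qquad y_{n+1}(t)\le C\eps+C\int_0^te^{-\lambda s}y_n(s)\,ds .
\]
Induction on $n$ gives $y_n(t)\le C\eps\exp\big(C\int_0^te^{-\lambda s}ds\big)\le Ce^{C/\lambda}\eps$. Induction on $M$ now gives $\sup_n\|f^n\|_{X_N}\le C\eps$.

By \eqref{lip} and Lemma \ref{nonlinear}(2), the functions $z_n(t)=e^{\lambda t}|f^{n+1}(t)-f^n(t)|_N$ then satisfy $z_{n+1}(t)\le C\int_0^te^{-\lambda s}z_n(s)\,ds$. Hence $z_n\le C(C/\lambda)^n/n!$, and $f^n$ converges in $X_N$ to a fixed point of $\Phi$ satisfying \eqref{solution}. Steps 3 and 4 apply to it unchanged, and Theorem \ref{main} is proved. \qed

\begin{thebibliography}{99}
\bibitem{AAC} F. Achleitner, A. Arnold and E. A. Carlen, \emph{On multi-dimensional hypocoercive BGK models}, Kinet. Relat. Models 11 (2018), 953--1009.
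\bibitem{ALPP} P. Andries, P. Le Tallec, J.-P. Perlat and B. Perthame, \emph{The Gaussian-BGK model of Boltzmann equation with small Prandtl number}, Eur. J. Mech. B Fluids 19 (2000), 813--830.
\bibitem{Bel} A. Bellouquid, \emph{Global existence and large-time behavior for BGK model for a gas with non-constant cross section}, Transport Theory Statist. Phys. 32 (2003), 157--184.
\bibitem{BGK} P. L. Bhatnagar, E. P. Gross and M. Krook, \emph{A model for collision processes in gases. I}, Phys. Rev. 94 (1954), 511--525.
\bibitem{CCEY} J. A. Ca\~nizo, C. Cao, J. Evans and H. Yolda\c{s}, \emph{Hypocoercivity of linear kinetic equations via Harris's Theorem}, Kinet. Relat. Models 13 (2020), 97--128.
\bibitem{DMS} J. Dolbeault, C. Mouhot and C. Schmeiser, \emph{Hypocoercivity for linear kinetic equations conserving mass}, Trans. Amer. Math. Soc. 367 (2015), 3807--3828.
\bibitem{Guo} Y. Guo, \emph{The Vlasov--Maxwell--Boltzmann system near Maxwellians}, Invent. Math. 153 (2003), 593--630.
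\bibitem{Holway} L. H. Holway, \emph{New statistical models for kinetic theory: methods of construction}, Phys. Fluids 9 (1966), 1658--1673.
\bibitem{HY} B.-H. Hwang and S.-B. Yun, \emph{Ellipsoidal BGK model near a global Maxwellian in the whole space}, J. Math. Phys. 60 (2019), 071507.
\bibitem{JP} H.-W. Jeong and S. Park, \emph{Unique mild solution for the ES-BGK model with the correct Prandtl number}, arXiv:2610.11867.
\bibitem{Lee} D. Lee, \emph{Constructive trend to equilibrium for low-regularity Boltzmann and BGK equations}, arXiv:2611.23902.
\bibitem{MN} C. Mouhot and L. Neumann, \emph{Quantitative perturbative study of convergence to equilibrium for collisional kinetic models in the torus}, Nonlinearity 19 (2006), 969--998.
\bibitem{MV} C. Mouhot and C. Villani, \emph{On Landau damping}, Acta Math. 207 (2011), 29--201.
\bibitem{Pazy} A. Pazy, \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations}, Springer, New York, 1983.
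\bibitem{RG} M. Roschkowski and H. Gernandt, \emph{A toolbox for quantitative rate comparisons of the long- and short-time decay of degenerately dissipative systems}, arXiv:2612.15865.
\bibitem{Ukai} S. Ukai, \emph{On the existence of global solutions of mixed problem for non-linear Boltzmann equation}, Proc. Japan Acad. 50 (1974), 179--184.
\bibitem{Vidav} I. Vidav, \emph{Spectra of perturbed semigroups with applications to transport theory}, J. Math. Anal. Appl. 30 (1970), 264--279.
\bibitem{Yun10} S.-B. Yun, \emph{Cauchy problem for the Boltzmann-BGK model near a global Maxwellian}, J. Math. Phys. 51 (2010), 123514.
\bibitem{Yun} S.-B. Yun, \emph{Ellipsoidal BGK model near a global Maxwellian}, SIAM J. Math. Anal. 47 (2015), 2324--2354; arXiv:1507.03277.
\end{thebibliography}

\end{document}
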